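\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\operatorname{\mathbb E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cc}{C_{\mathrm c}}
\newcommand{\eps}{\varepsilon}

\title[Diffusions with a prescribed marginal]
{A short proof that time-homogeneous martingale diffusions
produce every integrable law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every law with finite mean is the law at time 1 of some time-homogeneous
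generalised diffusion that is a martingale. We give a short proof of this
theorem of Ekstr\"om, Hobson, Janson and Tysk, using expected local times
and Brouwer's fixed point theorem.
\end{abstract}

\maketitle

\section{Introduction}

Run a Brownian motion at a speed that depends only on its position. Which
laws can it have at time 1, if it is to remain a martingale? The mean must
be finite and equal to the starting point. Ekstr\"om, Hobson, Janson and
Tysk \cite{EHJT} proved that there is no other restriction, provided that
the process may skip intervals and be absorbed; a different construction
was found independently by Noble \cite{N}. Both arguments first solve the
problem for finitely supported laws, which is already difficult, and then
approximate a general law by such laws (see Remark~\ref{Rearlier}).

We keep the target law fixed, and try to match expected local times
instead of probabilities. The target determines the expected local time
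$U(x)$ that ought to be accumulated at each point $x$, while a speed
measure $\nu$ produces some expected local time $V_\nu(x)$. Since the clock
is stopped at 1, we always have $\int V_\nu\,d\nu\le1$. Hence, if
$\int U\,d\nu=1$, then $V_\nu$ cannot exceed $U$ at all the points carrying
$\nu$. Together with Brouwer's theorem, this observation yields a measure
$\nu$ with $V_\nu\le U$ everywhere and $V_\nu=U$ on the support of $\nu$.
The inequality gives the martingale property, and convexity extends the
equality to the whole line.

Section~\ref{Sdef} contains the definitions, the theorem and a discussion
of earlier work. Section~\ref{Sprel} introduces a compact set of speed
measures and proves three lemmas on stopping times. We select the speed
measure in Section~\ref{Schoice}, and check in Section~\ref{Sproof} that it
has all the required properties. Section~\ref{Sopen} mentions two questions
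that the method does not answer.

\section{Generalised diffusions and the main theorem}\label{Sdef}

We use the setting of \cite{EHJT}. Let $B$ be a Brownian motion with
$B_0=x_0$, let $(\cF_u)$ be its usual augmented filtration, and let $L_u^x$
be its jointly continuous local time. A \emph{speed measure} is a
nonnegative Borel measure $\nu$ on $\R$, not necessarily locally finite.
With the conventions $0\cdot\infty=0$ and $\inf\emptyset=\infty$, put
\[
\Gamma_u:=\int_\R L_u^x\,\nu(dx),\qquad
A_t:=\inf\{u\ge0:\Gamma_u>t\},\qquad X_t:=B_{A_t}.
\]
Each $A_t$ is a stopping time. If $\nu\ne0$, then $A_t$ is a.s.\ finite by
(L4) below, and $X$ is the \emph{generalised diffusion} with speed measure
$\nu$. Since $A_0$ can be positive, one adjoins an initial time $0-$, with
$A_{0-}:=0$ and $X_{0-}:=x_0$. The martingale property of $X$ refers to the
filtration $(\cF_{A_t})$.

\begin{theorem}[\cite{EHJT}]\label{Tmain}
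Suppose that $\mu$ is a probability measure on $\R$ with
$\int|x|\,\mu(dx)<\infty$, and take $x_0$ to be its mean. There is a speed
measure $\nu\neq0$ for which $X_1$ has law $\mu$ and $(X_t)_{0-\le t\le1}$
is a martingale. For this $\nu$,
\begin{enumerate}
\item $X_0=x_0$ a.s.\ if $x_0\in\supp\mu$, and $X_0\neq x_0$ a.s.\
otherwise;
\item $\E A_1=\Var(\mu)$, whether the variance is finite or infinite.
\end{enumerate}
\end{theorem}

\begin{remark}\label{Rearlier}
In \cite{EHJT}, finitely supported laws are obtained by computing a mapping
degree, using relative homology and induction on the number of atoms. The
general case then needs a suitable approximation of $\mu$, upper and lower
bounds for the approximating speed measures, and further limit arguments
for the martingale property and for (ii). Noble \cite{N} starts from a
finite Markov chain at a geometric time, reaches negative binomial times by
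a fixed point theorem, and takes successive limits to gamma times, fixed
times and general laws. None of these steps is needed below. Finitely
supported speed measures appear only in one paragraph, to verify a finite
intersection property. What we retain from \cite[Section~3]{EHJT} is the
continuity of $A_1$ as a function of $\nu$: Lemmas~\ref{Lclock} and
\ref{Lcont} are special cases of results there, and we prove them in full
by essentially the same reasoning.
\end{remark}

\begin{remark}
Theorem~\ref{Tmain} provides a solution $A_1$ of the Skorokhod embedding
problem. Embeddings by additive functionals go back to Monroe \cite{M}, who
treats symmetric stable processes but, as noted in \cite{N}, does not
require the martingale property. The use of potentials and expected local
times, as in Lemma~\ref{LUI}, is standard in this subject; see \cite{CW}
and the survey \cite{O}. When time 1 is replaced by an independent
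exponential time of mean 1, Cox, Hobson and Ob\l\'oj \cite{CHO} found the
explicit solution $\nu(dx)=\mu(dx)/U(x)$ on $\{U>0\}$, with $U$ as in
\eqref{U}. Their measure satisfies the constraint \eqref{K} that we impose.
\end{remark}

\section{Preliminaries}\label{Sprel}

By translation we assume from now on that $x_0=0$. We need the following
textbook properties of Brownian local time; see \cite[Chapter~VI]{RY}.
\begin{itemize}
\item[(L1)] Almost surely, for all $0\le s\le u$, the nonnegative
continuous function $x\mapsto L_u^x-L_s^x$ has Lebesgue integral $u-s$ and
vanishes outside $\{B_r:s\le r\le u\}$.
\item[(L2)] For each $x$, the process $|B_u-x|-L_u^x$ is a martingale.
\item[(L3)] If $T$ is a stopping time, then a.s.\ on $\{T<\infty\}$ we have
$L_u^{B_T}>L_T^{B_T}$ for all $u>T$. (This is the fact that $L^0_u>0$ for
$u>0$, combined with the strong Markov property.)
\item[(L4)] Almost surely, $L_\infty^x:=\lim_{u\to\infty}L_u^x=\infty$ for
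all $x$.
\end{itemize}

If $\mu=\delta_0$, take $\nu=\infty\cdot\delta_0$. Then $A_t=0$ for all $t$
by (L3), and Theorem~\ref{Tmain} holds. We therefore assume that
$\mu\ne\delta_0$, so that the open interval
$I:=(\inf\supp\mu,\,\sup\supp\mu)$ contains $0$. Define
\begin{equation}\label{U}
U(x):=\int_\R|y-x|\,\mu(dy)-|x|
=\begin{cases}
2\int(y-x)^+\,\mu(dy),&x\ge0,\\
2\int(x-y)^+\,\mu(dy),&x\le0,
\end{cases}
\end{equation}
where the second equality holds because $\mu$ is centred. Thus $U$ is
continuous, positive on $I$ and zero outside $I$, and $U(x)\to0$ as
$x\to\pm\infty$.

Let $\cK$ be the set of speed measures $\nu$ that are carried by the
closure of $I$, have an infinite atom at each finite endpoint of $I$, and
satisfy
\begin{equation}\label{K}
\int_I U\,d\nu\le1.
\end{equation}
An element of $\cK$ is determined by its restriction to $I$, which is
finite on compact subsets of $I$. We give $\cK$ the vague topology on $I$,
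so $\nu_n\to\nu$ means that $\int\varphi\,d\nu_n\to\int\varphi\,d\nu$ for
all $\varphi$ in $\cc(I)$, the continuous functions with compact support in
$I$. Multiplication by $U$ is a homeomorphism from $\cK$ onto the space of
sub-probability measures on $I$ with the vague topology. Hence $\cK$ is
metrisable, and compact by Helly's selection theorem.

For $\nu\in\cK$, we write $\tau_\nu$ for the stopping time $A_1$ and set
\[
V_\nu(x):=\E L^x_{\tau_\nu}\in[0,\infty].
\]
(If $I=\R$, then $\cK$ contains the zero measure, for which $\tau_\nu$ and
$V_\nu$ are infinite.) Since $\Gamma_0=0$ and $\Gamma_u\le1$ for
$u<\tau_\nu$, monotone convergence and Tonelli's theorem give
\begin{equation}\label{budget}
\int_I L^x_{\tau_\nu}\,\nu(dx)\le1
\qquad\text{and}\qquad
\int_I V_\nu\,d\nu\le1.
\end{equation}

Let $H:=\inf\{u:B_u\notin I\}\le\infty$. For $u<H$, the function
$x\mapsto L_u^x$ belongs to $\cc(I)$ by (L1); thus $\Gamma$ is finite on
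$[0,H)$, and continuous there by dominated convergence. For $u>H$ we have
$\Gamma_u=\infty$, by (L3) and the infinite atom at $B_H$. In particular
$\tau_\nu\le H$, and so
\begin{equation}\label{outside}
V_\nu(x)=0=U(x),\qquad x\notin I.
\end{equation}

\begin{lemma}\label{Lclock}
Let $\nu\in\cK$. Almost surely,
\begin{enumerate}
\item $B_{A_t}\in\supp\nu$ for every $t\ge0$ with $A_t<\infty$;
\item $\Gamma_u<1$ for every $u<\tau_\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $B_s\notin\supp\nu$, then (L1) shows that $\Gamma$ is constant on a
neighbourhood of $s$ in $[0,\infty)$. As $\Gamma_0=0$, such an $s$ equals
neither any $A_t$ with $t\ge0$ nor the stopping time
$\sigma:=\inf\{u:\Gamma_u\ge1\}$. In particular, (i) holds.

For (ii) we must show that $\sigma=\tau_\nu$. Since
$\sigma\le\tau_\nu\le H$, it suffices to consider the event $\sigma<H$.
There $\Gamma_\sigma=1$ by continuity, and $B_\sigma\in\supp\nu$ by the
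first paragraph. For all $u>\sigma$, the continuous function
$x\mapsto L_u^x-L_\sigma^x$ is positive at $B_\sigma$ by (L3), so it has
positive $\nu$-integral. Hence $\Gamma_u>1$ for all $u>\sigma$, and
$\tau_\nu=\sigma$.
\end{proof}

\begin{lemma}\label{Lcont}
If $\nu_n\to\nu$ in $\cK$, then $\tau_{\nu_n}\to\tau_\nu$ a.s.\ in
$[0,\infty]$.
\end{lemma}

\begin{proof}
Let $\Gamma^n$ correspond to $\nu_n$. Then $\Gamma^n_u\to\Gamma_u$ for all
$u\ne H$: for $u<H$ by vague convergence, and for $u>H$ because all terms
are infinite. Let $u\neq H$. If $u<\tau_\nu$, then $\Gamma_u<1$ by
Lemma~\ref{Lclock}, so $\tau_{\nu_n}\ge u$ for large $n$. If $u>\tau_\nu$,
then $\Gamma_u>1$, so $\tau_{\nu_n}\le u$ for large $n$.
\end{proof}

\begin{lemma}\label{LUI}
Let $\tau\le\infty$ be a stopping time with $\E L_\tau^x\le U(x)$ for all
$x\in\R$. Then $\tau<\infty$ a.s., the martingale
$(B_{\tau\wedge u})_{u\ge0}$ is uniformly integrable, and
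\begin{equation}\label{tanaka}
\E L_\tau^x=\E|B_\tau-x|-|x|,\qquad x\in\R.
\end{equation}
\end{lemma}

\begin{proof}
Since $\E L_\tau^0<\infty$, (L4) gives $\tau<\infty$ a.s. By (L2),
\eqref{tanaka} holds with $\tau\wedge u$ in place of $\tau$. For $k>0$ we
have $2(|y|-k)^+=|y-k|+|y+k|-2k$, and therefore
\[
2\E\bigl(|B_{\tau\wedge u}|-k\bigr)^+
=\E L^k_{\tau\wedge u}+\E L^{-k}_{\tau\wedge u}\le U(k)+U(-k).
\]
The bound does not depend on $u$ and tends to $0$ as $k\to\infty$, which
proves uniform integrability. Letting $u\to\infty$ now gives
\eqref{tanaka}.
\end{proof}

\section{The choice of speed measure}\label{Schoice}

We look for a measure that belongs to all of the sets
\begin{align*}
C_x&:=\{\nu\in\cK:V_\nu(x)\le U(x)\},\qquad x\in I,\\
D&:=\{\nu\in\cK:V_\nu\ge U\ \text{$\nu$-a.e.\ on }I\}.
\end{align*}

\begin{lemma}\label{Lclosed}
The sets $C_x$ and $D$ are closed in $\cK$.
\end{lemma}

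\begin{proof}
Let $\nu_n\to\nu$, and write $\tau_n=\tau_{\nu_n}$ and $\tau=\tau_\nu$. By
Lemma~\ref{Lcont}, $L^x_{\tau_n}\to L^x_\tau$ a.s., so Fatou's lemma shows
that $C_x$ is closed.

Suppose that every $\nu_n\in D$. If $\nu=0$, then trivially $\nu\in D$.
Otherwise $\tau<\infty$ a.s. Let $\varphi\in\cc(I)$ with $0\le\varphi\le1$.
By joint continuity, $L^x_{\tau_n}\to L^x_\tau$ uniformly on
$\supp\varphi$ a.s. Since the numbers $\int\varphi\,d\nu_n$ are bounded and
$x\mapsto\varphi(x)L^x_\tau$ belongs to $\cc(I)$, it follows that
\[
\int_I\varphi(x)L^x_{\tau_n}\,\nu_n(dx)\to
\int_I\varphi(x)L^x_{\tau}\,\nu(dx)\qquad\text{a.s.}
\]
These random variables lie in $[0,1]$ by \eqref{budget}, so their
expectations converge too. Thus
\[
\int_I\varphi V_\nu\,d\nu=\lim_{n\to\infty}\int_I\varphi V_{\nu_n}\,d\nu_n
\ge\lim_{n\to\infty}\int_I\varphi U\,d\nu_n=\int_I\varphi U\,d\nu.
\]
As $\varphi$ is arbitrary, the finite measure $V_\nu\,d\nu$ on $I$
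dominates $U\,d\nu$, which means that $\nu\in D$.
\end{proof}

We use Brouwer's theorem, that a continuous map of a simplex into itself
has a fixed point, in the form given by Knaster, Kuratowski and
Mazurkiewicz \cite{KKM}. We include the usual deduction. Let
\[
\Delta:=\Bigl\{\lambda=(\lambda_0,\dots,\lambda_n):
\lambda_i\ge0,\ \sum_{i=0}^n\lambda_i=1\Bigr\}.
\]

\begin{lemma}\label{LKKM}
Let $F_0,\dots,F_n$ be closed subsets of $\Delta$. Suppose that for each
$\lambda\in\Delta$ there is an index $i$ with $\lambda_i>0$ and
$\lambda\in F_i$. Then $\bigcap_{i=0}^nF_i\ne\emptyset$.
\end{lemma}

\begin{proof}
Each $F_i$ contains a vertex, so it is non-empty. If the intersection were
empty, then $f_i(\lambda):=\dist(\lambda,F_i)/\sum_j\dist(\lambda,F_j)$
would define a continuous map $f:\Delta\to\Delta$. At a fixed point of $f$,
$\lambda_i>0$ implies $\lambda\notin F_i$, contrary to the assumption.
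\end{proof}

\begin{theorem}\label{Tchoice}
There is a measure $\nu\in D\cap\bigcap_{x\in I}C_x$.
\end{theorem}

\begin{proof}
The sets are closed and $\cK$ is compact, so it is enough to find a point
of $D\cap C_{x_1}\cap\dots\cap C_{x_n}$ for given $x_1,\dots,x_n\in I$. For
$\lambda\in\Delta$, define $\nu_\lambda\in\cK$ by
\[
\nu_\lambda|_I:=\sum_{i=1}^n\frac{\lambda_i}{U(x_i)}\,\delta_{x_i}.
\]
The map $\lambda\mapsto\nu_\lambda$ is continuous, so the sets
$F_0:=\{\lambda:\nu_\lambda\in D\}$ and
$F_i:=\{\lambda:\nu_\lambda\in C_{x_i}\}$, $1\le i\le n$, are closed.

To verify the assumption of Lemma~\ref{LKKM}, fix $\lambda$ and suppose
that no index $i\ge1$ will do. This means that
$V_{\nu_\lambda}(x_i)>U(x_i)$ for every $i\ge1$ with $\lambda_i>0$. Then
$\lambda\in F_0$, by the definition of $D$. Moreover $\lambda_0>0$, since
otherwise
\[
1=\sum_{i=1}^n\lambda_i
<\sum_{i=1}^n\lambda_i\frac{V_{\nu_\lambda}(x_i)}{U(x_i)}
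=\int_I V_{\nu_\lambda}\,d\nu_\lambda,
\]
contradicting \eqref{budget}. Hence the index $0$ will do.
Lemma~\ref{LKKM} gives $\lambda\in\bigcap_iF_i$, and $\nu_\lambda$ is the
required point.
\end{proof}

\begin{remark}
The combination of Lemma~\ref{LKKM} with compactness is Fan's argument
\cite{F}. The proof is also modelled on the existence proofs for market
equilibria of Gale \cite{G} and Nikaid\^o \cite{Ni}. In that analogy, $\nu$
is a system of prices, $U$ is the supply, $V_\nu$ is the demand, and
\eqref{budget} plays the part of Walras' law.
\end{remark}

\section{Proof of the main theorem}\label{Sproof}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
Take $\nu$ from Theorem~\ref{Tchoice} and let $S:=\supp\nu$. In view of
\eqref{outside}, $V_\nu\le U$ on all of $\R$. By Lemma~\ref{LUI},
$A_1<\infty$ a.s., so $\nu\ne0$, and $(B_{A_1\wedge u})_{u\ge0}$ is
uniformly integrable. Optional stopping gives
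$X_t=\E(X_1\mid\cF_{A_t})$ for $0-\le t\le1$, which is the martingale
property.

Next we identify the law of $X_1$. By \eqref{U} and \eqref{tanaka},
\[
W(x):=U(x)-V_\nu(x)=\int_\R|y-x|\,\mu(dy)-\E|X_1-x|.
\]
Thus $W$ is continuous. Since $0\le W\le U$, it vanishes outside $I$ and
tends to $0$ at $\pm\infty$. Since $\nu\in D$, it vanishes $\nu$-a.e., and
hence everywhere on $S$. Let $J$ be a component of $\R\setminus S$. By
Lemma~\ref{Lclock}(i), $X_1\notin J$ a.s., so $x\mapsto\E|X_1-x|$ is affine
on $J$. Therefore $W$ is convex on $J$. It tends to $0$ at both ends of
$J$, finite or not, so $W\le0$ on $J$. We conclude that $W=0$ on $\R$. The
second derivative of $W/2$, in the sense of distributions, is $\mu$ minus
the law of $X_1$. Hence $X_1$ has law $\mu$.

Part (ii) follows from $V_\nu=U$, using (L1), \eqref{U} and Tonelli's
theorem:
\[
\E A_1=\int_\R\E L^x_{A_1}\,dx=\int_\R U(x)\,dx=\int_\R y^2\,\mu(dy).
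\]

Finally we prove (i). By Lemma~\ref{Lclock}(i), $X_0$ and $X_1$ lie in the
closed set $S$ a.s. So if $0\notin S$, then $X_0\ne0$ a.s.\ and
$0\notin\supp\mu$.

Suppose instead that $0\in S$. By (L3), a.s.\ $\Gamma_u>0$ for all $u>0$,
so $A_0=0$ and $X_0=0$. We must show that $0\in\supp\mu$. Fix $\eps>0$, and
let $\rho$ be the first return of $B$ to $0$ after it has hit
$\{\pm\eps/2\}$. With probability $1/2$ we have $|B|<\eps$ on $[0,\rho]$,
and $\Gamma_\rho>0$ a.s. Hence, for some integer $k\ge1$, the event
\[
\bigl\{|B|<\eps\text{ on }[0,\rho]\text{ and }\Gamma_\rho>1/k\bigr\}
\]
has probability $p>0$. By the strong Markov property, it occurs in each of
the first $k$ such cycles with probability $p^k$. In that case $\Gamma$
exceeds $1$ before $B$ leaves $(-\eps,\eps)$, so $|X_1|<\eps$. Thus
$\mu((-\eps,\eps))>0$ for every $\eps>0$, as required.
\end{proof}

\section{Open problems}\label{Sopen}

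The proof leaves two questions from \cite{EHJT} untouched. The first is
whether the martingale solution is unique, apart from changes of $\nu$ that
do not affect $X$. Lemma~\ref{LKKM} gives no control over the size of the
intersection in Theorem~\ref{Tchoice}. The second is whether laws without a
finite mean can be reached by local martingales. For such laws the first
integral in \eqref{U} diverges, so a substitute for $U$ would be needed.

\end{document}
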